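\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Deck}{\operatorname{Deck}}
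\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Topological rigidity of superattracting germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32H50; Secondary 37F10, 37C15, 32S15}
\keywords{superattracting germs, topological conjugacy, rigidity, Böttcher coordinates, moduli}

\begin{abstract}
Let $F$ be a holomorphic germ of $(\C^2,0)$ whose lowest order part is a non-degenerate homogeneous map of degree $d\ge2$, and suppose that the induced rational map has empty Fatou set. We prove that either $F$ is analytically conjugate to its homogeneous part, or every topological conjugacy from $F$ to a holomorphic germ is holomorphic or antiholomorphic. This determines the topological classes of these germs, a case of a problem of Buff, Epstein and Koch, and shows that none of them is topologically determined by a finite jet. We also prove, in every dimension and with no assumption on the induced dynamics, that a superattracting germ which is topologically conjugate to its non-degenerate homogeneous or quasihomogeneous part is analytically conjugate to it. This answers a question of Abate.
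\end{abstract}

\maketitle

\section{Introduction}

By Böttcher's theorem, a germ $z\mapsto az^d+\cdots$ with $a\ne0$ and $d\ge2$ is analytically conjugate to its leading term. So in one variable the topological and the analytic classifications of superattracting germs agree. In two variables, Hubbard and Papadopol \cite{HP} observed that $(x^2+y^3,y^2)$ is not even topologically conjugate to $(x^2,y^2)$. Much has since been learned on the \emph{analytic} side. Favre \cite{Fa} gave normal forms for the germs whose generalized critical set is an invariant curve with normal crossings, and Favre and Jonsson \cite{FJ} showed that such a germ always appears after blowing up. Ueno \cite{Ue} constructed Böttcher coordinates for skew products on invariant wedges. Buff, Epstein and Koch \cite{BEK} characterized, in terms of the postcritical set, the germs which are analytically conjugate to their non-degenerate leading part.

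Our subject is the \emph{topological} classification.

\begin{definition}
A \emph{topological conjugacy} from a germ $F\colon(\C^k,0)\to(\C^k,0)$ to a germ $\hat F\colon(\C^k,0)\to(\C^k,0)$ is a germ of homeomorphism $\Phi$ of $(\C^k,0)$ with $\Phi\circ F=\hat F\circ\Phi$.
\end{definition}

Buff, Epstein and Koch \cite[Section~4]{BEK} recall that in one variable a topological conjugacy can be promoted to an analytic one, and ask for a classification in higher dimension. Abate \cite{Ab} asks under which conditions a superattracting germ is topologically conjugate to its homogeneous part, and notes that the postcritical set must then be a topological cone. The closest positive result we know is due to Bedford and Jonsson \cite{BJ}, in the parallel setting of a regular polynomial map near infinity. When the induced map is expanding on its Julia set, they construct a conjugacy to the homogeneous part on the stable set of that Julia set. We are not aware of earlier results on the regularity of topological conjugacies between superattracting germs in several variables.

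\subsection{Rigidity}
A holomorphic germ $F$ is \emph{non-degenerate of order $d\ge2$} if $F(p)=H(p)+O(|p|^{d+1})$, where $H$ is homogeneous of degree $d$ and $H^{-1}(0)=\{0\}$. A \emph{Böttcher coordinate} for $F$ is a holomorphic conjugacy from $F$ to $H$ which is tangent to the identity. In the plane, $H$ induces a rational map $h\colon\PP\to\PP$ of degree $d$, whose Julia set is denoted by $J(h)$.

\begin{mainthm}
Let $F\colon(\C^2,0)\to(\C^2,0)$ be a non-degenerate germ with $J(h)=\PP$, and suppose that $F$ has no Böttcher coordinate. Then every topological conjugacy from $F$ to a holomorphic germ $\hat F\colon(\C^2,0)\to(\C^2,0)$ is holomorphic or antiholomorphic.
\end{mainthm}

By a theorem of Rees \cite{Re}, the condition $J(h)=\PP$ holds on a set of positive Lebesgue measure in every degree. An explicit germ satisfying the hypotheses is $(y^2+x^3,\,y^2-2x^2)$. Neither hypothesis can be omitted (Remark~\ref{rem:sharp}). We assume nothing about the recurrence of the critical points of $h$, and we use no rigidity theorem for rational maps. In particular $h$ may be a flexible Lattès map, which is not itself rigid.

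Here is the mechanism. A conjugacy preserves the preimages of the critical curve, and these force it to extend to the exceptional divisor of the blow-up. It also preserves the forward images of the critical curve. If there is no Böttcher coordinate, these have cusps whose first characteristic exponent tends to $1$. Rescaling along the cusps produces a holomorphic flow on $\PP$ which the conjugacy must respect, and comparing a cusp with its image removes the remaining freedom in the radial direction. The use of limit flows to prove that a conjugacy is holomorphic is familiar from Nakai's work \cite{Nk} on groups of germs in one variable.

\subsection{Topological Böttcher coordinates}
The next result holds in all dimensions, in the setting of \cite{BEK}. Write $\C^k=E_1\oplus\dots\oplus E_l$ and $p=(p_1,\dots,p_l)$. A germ $F=(F_1,\dots,F_l)$ is \emph{adapted} if
\begin{equation}\label{eq:adapted}
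F_j(p)=H_j(p_j)+O\big(|p|\,|p_j|^{d_j}\big)\qquad(1\le j\le l),
\end{equation}
where $H_j\colon E_j\to E_j$ is homogeneous of degree $d_j\ge2$ and $H_j^{-1}(0)=\{0\}$. The map $H=H_1\oplus\dots\oplus H_l$ is the \emph{quasihomogeneous part} of $F$. For $l=1$ the adapted germs are the non-degenerate ones.

\begin{thmA}
If an adapted germ $F\colon(\C^k,0)\to(\C^k,0)$ is topologically conjugate to its quasihomogeneous part $H$, then it is conjugate to $H$ by a biholomorphic germ tangent to the identity.
\end{thmA}

Thus the criterion of \cite[Theorem~1]{BEK} is also necessary and sufficient for topological conjugacy. This answers Abate's question for all germs with non-degenerate leading part.

\subsection{Classification and moduli}
Put $\overline F(p)=\overline{F(\bar p)}$. Objects attached to a second germ $\hat F$ always carry a hat.

\begin{thmB}
Let $F,\hat F$ be non-degenerate germs of $(\C^2,0)$ with $J(h)=\PP$. They are topologically conjugate if and only if at least one of the following holds:
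\begin{enumerate}[label=\textup{(\roman*)}]
\item $\hat F$ is holomorphically conjugate to $F$ or to $\overline F$;
\item $F$ and $\hat F$ have Böttcher coordinates, and $h$ and $\hat h$ are topologically conjugate.
\end{enumerate}
\end{thmB}

By the Grobman--Hartman theorem, an invertible contracting germ is topologically determined by its linear part. For the germs considered here no jet suffices.

\begin{corC}
Let $F$ be a non-degenerate germ of $(\C^2,0)$ of order $d$ with $J(h)=\PP$, and let $N\ge d$. The polynomial maps with the same $N$-jet as $F$ fall into uncountably many topological conjugacy classes. More precisely, among those of degree at most $m$, each class lies in an algebraic subset of codimension at least $c_m$, where $c_m\to\infty$ as $m\to\infty$.
\end{corC}

The classification of plane germs whose rational map has Fatou components, or whose leading part is degenerate, is not treated here.

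\subsection{Organization}
Classical facts are collected in Section~\ref{sec:prelim}. In Section~\ref{sec:bottcher} we prove Theorem~A and find the cusps. Section~\ref{sec:pre} gives estimates for the preimages of the critical set. These are used in Section~\ref{sec:main} to prove the Main Theorem, from which Theorem~B and Corollary~C are deduced in Section~\ref{sec:class}.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and recalls known results. The letters $c,C$ stand for positive constants which may change from line to line.

\subsection{Deck transformations}
For a finite holomorphic germ $P$ of $(\C^k,0)$, let $\Deck(P)$ be the group of germs of homeomorphisms $g$ with $P\circ g=P$. Its order is at most the degree of $P$. On any open set where $P\circ g=P$, such a $g$ is holomorphic off the critical set of $P$, and hence everywhere by Riemann's extension theorem.

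\begin{lemma}[Cartan, Bochner; see \cite{BM}]\label{lem:cartan}
Let a compact group $K$ act continuously on a neighbourhood of $0\in\C^k$ by holomorphic maps $\alpha_g$ fixing $0$. Then $L=\int_K D\alpha_g(0)^{-1}\circ\alpha_g\,dg$ is tangent to the identity and satisfies $L\circ\alpha_g=D\alpha_g(0)\circ L$ for all $g$.
\end{lemma}

In particular $g\mapsto Dg(0)$ is injective on $\Deck(P)$.

\subsection{Branches}
Let $\pi\colon\C^2\setminus\{0\}\to\PP$ be the projection. A \emph{chart centred at} $a\in\PP$ is given by unitary coordinates $(x,y)$ in which $a=\{y=0\}$, together with $w=y/x$. Then $(x,w)$ are coordinates on the blow-up of the origin, in which the exceptional divisor $E=\PP$ is $\{x=0\}$.

A \emph{branch} is an irreducible curve germ at $0$. In a chart centred at its tangent, a branch $\gamma$ has a Puiseux expansion $w=\sum_{q>0}a_qx^q$. If $\gamma$ is singular, we let $\kappa(\gamma)$ be the least non-integer $q$ with $a_q\ne0$, so that $1+\kappa(\gamma)$ is the first characteristic exponent. This number can be read in any local coordinates $(x,w)$ on the blow-up with $E=\{x=0\}$. Note that
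\begin{equation}\label{eq:cusp}
w=a_\kappa x^{\kappa}(1+o(1))\ \text{ on }\gamma\qquad\text{if }\kappa=\kappa(\gamma)<1.
\end{equation}

We write $\Sigma$ for the critical set of $F$, and $\Sigma_n=F^{-n}(\Sigma)$.

\begin{lemma}\label{lem:top}
Let $\Phi$ be a topological conjugacy between finite germs $F,\hat F$ of $(\C^2,0)$. Then $\Phi(\Sigma)=\hat\Sigma$, and $\Phi$ maps each branch of $\Sigma_n$ or of $F^n(\Sigma)$ onto a branch of the corresponding curve of $\hat F$. It preserves the multiplicities of these branches, the number $\kappa$, and tangency between them.
\end{lemma}

The first assertion holds because $\Sigma$ is the set where $F$ is not locally injective; see \cite[Lemma~2.1 and Section~3, Step~1]{Fe}. The second is the topological invariance of characteristic exponents and intersection numbers \cite{Za}, \cite[Chapter~5]{Wa}, since two distinct branches are tangent exactly when their intersection number exceeds the product of their multiplicities.

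\subsection{The Green function}
On $\C^2\setminus\{0\}$ we use the metric $|dp|/|p|$, which is invariant under scalar multiplication. On $\PP$ we use the metric for which $\pi$ is a Riemannian submersion. Both distances are \emph{truncated at $1$} and denoted by $\dist$; diameters and balls $B(p,\delta)$ refer to them.

Let $F$ be non-degenerate of order $d$. Near $0$ the maps $F$ and $H$ are Lipschitz for $\dist$, and
\[
|F(p)|\asymp|p|^d,\qquad \dist(F(p),H(p))=O(|p|).
\]
The Green function $G=\lim d^{-n}\log|F^n|$ of \cite{HP} is continuous off $0$ and satisfies
\[
G\circ F=d\,G,\qquad G(p)=\log|p|+O(1).
\]
The Green function $G_H$ of $H$ also satisfies $G_H(\lambda p)=G_H(p)+\log|\lambda|$, so it is uniformly continuous for $\dist$. For $t_0\ll0$ and every $n$, the map $F^n\colon\{G<t_0\}\to\{G<d^nt_0\}$ is proper, open and onto. Preimages are taken in such a fixed set. A point $p\ne0$ or a radius is called \emph{small} if it is below a threshold which does not depend on the number of iterates.

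The tangents of the branches of $\Sigma_n$ are exactly the points of $h^{-n}(\Crit h)$, because the lowest order part of $(\det DF)\circ F^n$ is $(\det DH)\circ H^n$. We put
\[
A=\bigcup_{n\ge0}h^{-n}(\Crit h).
\]

\subsection{Rational maps}
Suppose that $J(h)=\PP$. Then $h$ has no periodic critical point, every non-empty open set is mapped onto $\PP$ by all high iterates, $A$ is dense, and repelling periodic points are dense. At a repelling point $q$ of period $l$ and multiplier $\lambda$ there is a \emph{Poincaré function}: a holomorphic map $P\colon\C\to\PP$, univalent near $0$, with $P(0)=q$ and $P(\lambda z)=h^l(P(z))$. It is onto. A topological conjugacy between rational maps sends repelling points to repelling points. For all this see \cite{Mi}.

\section{Böttcher coordinates}\label{sec:bottcher}

The \emph{defect} of an adapted germ is $\nu(F)=\min_j\big(\ord(F_j-H_j)-d_j\big)\in[1,\infty]$. It is infinite only if $F=H$. The iterate $F^n$ is adapted, with quasihomogeneous part $H^n$.

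\begin{lemma}\label{lem:defect}
$\nu(F^n)=\nu(F)$ for all $n\ge1$.
\end{lemma}

\begin{proof}
We may assume that $\nu=\nu(F)$ is finite. Suppose that $\nu(F^{n-1})=\nu$, so that
\[
(F^{n-1})_j(q)=H_j^{n-1}(q_j)+O\big(|q|^\nu|q_j|^{d_j^{n-1}}\big).
\]
Substituting $q=F(p)=O(|p|^2)$ gives
\[
(F^n)_j(p)=H_j^n(p_j)+DH_j^{n-1}(H_j(p_j))\,\big(F_j(p)-H_j(p_j)\big)+O\big(|p|^{d_j^n+2\nu}\big).
\]
The matrix in the middle term is homogeneous of degree $d_j^n-d_j$, and its determinant is not identically zero. Hence that term has order exactly $d_j^n-d_j+\ord(F_j-H_j)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\Phi\circ H=F\circ\Phi$. Then $\Deck(F^n)=\Phi\Deck(H^n)\Phi^{-1}$.

Let $g\in\Deck(F^n)$. Since $|(F^n)_j(p)|\asymp|p_j|^{d_j^n}$, we have $|g_j(p)|\asymp|p_j|$. So $g$ preserves each subspace $\{p_j=0\}$, and $Dg(0)$ is block diagonal. Comparing lowest order terms in $F^n\circ g=F^n$ shows that $Dg(0)\in\Deck(H^n)$. We obtain an injection $\Deck(F^n)\to\Deck(H^n)$ between finite groups of the same order, hence a bijection. In particular all elements of $\Deck(H^n)$ are linear.

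The increasing union of the groups $\Deck(H^n)$ preserves the bounded, $H$-invariant open sets $\Omega_t=\{\max_jG_{H_j}(p_j)<t\}$. So its closure $K$ in $GL_k(\C)$ is compact. For $t\ll0$, the group $K$ acts continuously on $\Phi(\Omega_t)$ by $\alpha_g=\Phi\circ g\circ\Phi^{-1}$. If $g\in\Deck(H^n)$, then $F^n\circ\alpha_g=F^n$ on $\Phi(\Omega_t)$, so $\alpha_g$ is holomorphic there. By density, every $\alpha_g$ is holomorphic and preserves the subspaces $\{p_j=0\}$ near $0$. The map $L$ of Lemma~\ref{lem:cartan} therefore satisfies $L_j(p)=p_j+O(|p||p_j|)$, and conjugating by $L$ preserves \eqref{eq:adapted}.

In the new coordinates the elements of $\Deck(F^n)$ are linear, so $\Deck(F^n)=\Deck(H^n)$ for all $n$. This group contains the multiplications of $p_i$ by the $d_i^n$-th roots of unity. Hence the degree in $p_i$ of each monomial of $F^n$ is a multiple of $d_i^n$, and $\nu(F^n)\ge2^n$. By Lemma~\ref{lem:defect}, $\nu(F)=\infty$.
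\end{proof}

From now on $F$ is a non-degenerate germ of $(\C^2,0)$ of order $d$. We need a variant of Theorem~A in which the deck transformations are not known to have a common domain.

\begin{lemma}\label{lem:deck}
Suppose that for every $n$ some $g_n\in\Deck(F^n)$ has $Dg_n(0)=e^{2\pi i/d^n}\mathrm{Id}$. Then $F$ has a Böttcher coordinate.
\end{lemma}

\begin{proof}
For a germ of vector field $\xi$ put $S\xi=d\cdot\xi\circ F-DF\cdot\xi$, and let $e(p)=p$ be the Euler field. By \cite[Theorem~1]{BEK} it suffices to find a holomorphic $\xi=e+O(|p|^2)$ with $S\xi=0$. Indeed, such a field is the Euler field of suitable coordinates, and in these coordinates $F$ is homogeneous.

In coordinates tangent to the identity which linearize $g_n$ we have $\nu(F)=\nu(F^n)\ge d^n$. The Euler field $\xi_n$ of these coordinates thus satisfies $\xi_n=e+O(|p|^2)$ and $\ord S\xi_n\ge d+d^n$.

The Jacobian $J=\det DF$ has order $2d-2$. Choose linear coordinates and $\eta>0$ such that $|J(x,y)|\ge c|y|^{2d-2}$ for $|x|\le\eta|y|$ near $0$. On $\Delta_r=\{|x|<\eta r,\ |y|<r\}$ define
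\[
Qf(x,y)=\frac1{2\pi i}\int_{|\zeta|=r}\frac{f(x,\zeta)}{J(x,\zeta)}\,\frac{d\zeta}{\zeta-y}.
\]
The germ $Qf$ does not depend on the small radius $r$, and $Q(Jf)=f$. Taking $r\asymp|(x,y)|$ shows that $\ord Qf\ge\ord f-(2d-2)$. Put $T\xi=Q\big(d\,\adj(DF)\cdot\xi\circ F\big)$. Then $T\xi-\xi=Q(\adj(DF)\cdot S\xi)$, and
\begin{equation}\label{eq:T}
\ord T\xi\ge d(\ord\xi-1)+1,\qquad \ord(T\xi-\xi)\ge\ord S\xi-d+1.
\end{equation}
Fix $r$ with $F(\overline{\Delta}_r)\subset\Delta_{r/4}$. For the supremum norm on $\Delta_{r/2}$, the Schwarz lemma gives $\|T\xi\|\le C2^{-\ord\xi}\|\xi\|$. By \eqref{eq:T}, the field $T^{i+1}e-T^ie$ has order greater than $d^i$. Hence $T^ie$ converges uniformly to a field $\xi=e+O(|p|^2)$ with $T\xi=\xi$.

Now $\xi-\xi_n=T(\xi-\xi_n)+O(|p|^{d^n+1})$, and $T$ strictly raises every order $\ge2$. So $\ord(\xi-\xi_n)>d^n$. Thus $\ord S\xi>d^n$ for all $n$, and $S\xi=0$.
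\end{proof}

\begin{lemma}[cusps]\label{lem:cusp}
Suppose that $h$ has no periodic critical point and that $F$ has no Böttcher coordinate. Then for every $\eps>0$ some curve $F^n(\Sigma)$ has a singular branch $V$ with $\kappa(V)<\eps$.
\end{lemma}

\begin{proof}
Call the branches of the curves $F^n(\Sigma)$ \emph{postcritical}. The germ $F$ lifts to a finite holomorphic map $\tilde F$ near $E$, of the form $(x^du(x,w),\,h(w)+O(x))$ with $u\ne0$. Near a point of $E\setminus A$ there are therefore coordinates in which $\tilde F(x,w)=(x^d,w)$. So if a singular branch $V$ has its tangent outside $A$, then $F(V)$ is singular, has its tangent outside $A$, and satisfies $\kappa(F(V))\le\kappa(V)/d$. It suffices to derive a contradiction from the assumption that every postcritical branch with tangent outside $A$ is smooth.

Under this assumption, at most one postcritical branch is tangent to a given $b\notin A$. Indeed, two such branches are graphs $w=f_1(x)$ and $w=f_2(x)$ in the above coordinates, and $f_1,f_2$ are series in $x^d$ because the images are smooth. So the images are distinct, and the intersection number of the strict transforms is divided by $d$. This cannot be repeated indefinitely.

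Fix $n$ and let $\zeta=e^{2\pi i/d^n}$. The orbit of a point $a\in E$ meets each critical point at most once, so $b=h^N(a)\notin A$ for some $N\ge n$. The critical values of $\tilde F^N$ near $b$ then lie in the union of $E$ and one smooth transversal curve. The complement of this union in a bidisc has abelian fundamental group. Hence the germ of $\tilde F^N$ at $a$ is a Galois covering.

Near a point of $E\setminus A$ close to $a$, write $\tilde F^n$ as $(x^{d^n},w)$. The map $(x,w)\mapsto(\zeta x,w)$ preserves the fibres of $\tilde F^n$, and so those of $\tilde F^N$. It therefore extends to an element $g_a$ of the Galois group. By the identity theorem, $g_a$ fixes $E$ pointwise, acts by $\zeta$ on its normal bundle, and satisfies $\tilde F^n\circ g_a=\tilde F^n$. These properties determine $g_a$ near each point of the dense set $E\setminus A$. So the $g_a$ glue along $E$ and descend to an element of $\Deck(F^n)$ with derivative $\zeta\,\mathrm{Id}$. Lemma~\ref{lem:deck} now gives a Böttcher coordinate, a contradiction.
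\end{proof}

\section{Preimages of the critical set}\label{sec:pre}

Throughout this section $h$ has no periodic critical point. The local degrees of all the iterates $h^n$ are then bounded by the product $M\ge2$ of the local degrees of $h$ at its critical points. Fix $L$ with $M\le d^{L/4}$ and put
\[
M_n=Md^{n/4},\qquad\text{so that }M_L<d^L.
\]
We first control iterates through their local multiplicities, in the manner of Forn\ae ss and Sibony \cite{FS}.

\begin{lemma}\label{lem:holder}
There is $C_0$ such that the following hold for all $n\ge0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every path-connected set $K\subset\{-\infty<G<t_0\}$ satisfies $\diam K\le C_0(\diam F^n(K))^{1/M_n}$. The same holds for $h$ and path-connected subsets of $\PP$.
\item If $p$ is small and $\dist(F^n(p),q)\le\delta<1$, then some $p'\in F^{-n}(q)$ has $\dist(p,p')\le C_0\delta^{1/M_n}$.
\end{enumerate}
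\end{lemma}

\begin{proof}
Let $j\le L$. The maps $f_\lambda(p)=\lambda^{-d^j}F^j(\lambda p)$ depend holomorphically on $\lambda$, and $f_0=H^j$. At a point $(p_0,0)$ with $|p_0|=1$, the germ $(p,\lambda)\mapsto(f_\lambda(p),\lambda)$ is finite of degree at most $M$. So each coordinate of $p$ is a root of a monic polynomial of degree at most $M$ whose coefficients are holomorphic in $(f_\lambda(p),\lambda)$. Along a path near $p_0$ whose image under $f_\lambda$ has diameter $\delta$, this coordinate stays within $C\delta^{1/M}$ of a set of at most $M$ points. By compactness and scale invariance, if $t_0\ll0$ then
\[
\diam K\le C\,(\diam F^j(K))^{1/M}\qquad(j\le L)
\]
for all paths $K$ of diameter below a fixed constant. Passing to subpaths and enlarging $C$, we get this for all paths, since diameters are truncated. Applying it $\lceil n/L\rceil$ times gives (1), because $1+M^{-1}+M^{-2}+\dots\le2$ and $M^{\lceil n/L\rceil}\le M_n$. The proof for $h$ is the same.

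For (2), take a ball about $F^n(p)$ of radius slightly larger than $\delta$. The component of its preimage containing $p$ is mapped onto it, by properness. Apply (1) to this component and enlarge $C_0$.
\end{proof}

\begin{lemma}[shadowing]\label{lem:shadow}
Let $(F_1,F_2)$ be $(F,H)$ or $(H,F)$, and let $0<\eps\le d^{-L}$. For every small $p$ and every $n$ there is $q$ with $F_2^n(q)=F_1^n(p)$ and $\dist(p,q)\le|p|^\eps$.
\end{lemma}

\begin{proof}
For $n\le L$ we have $\dist(F_1^n(p),F_2^n(p))\le C|p|$, and Lemma~\ref{lem:holder}(2) applies. For $n>L$, the induction hypothesis at $F_1^L(p)$ gives $q_1$ with $F_2^{n-L}(q_1)=F_1^n(p)$ and
\[
\dist(F_2^L(p),q_1)\le C|p|+|F_1^L(p)|^\eps\le C|p|^{\eps d^L}.
\]
By Lemma~\ref{lem:holder}(2), some $q\in F_2^{-L}(q_1)$ has $\dist(p,q)\le C|p|^{\eps d^L/M_L}\le|p|^\eps$.
\end{proof}

Letting $n\to\infty$, we find for each small $p$ a point $q$ with
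\begin{equation}\label{eq:green}
\dist(p,q)\le|p|^\eps,\qquad G_H(q)=G(p).
\end{equation}
In particular $G(p)-G_H(p)\to0$ as $p\to0$.

For a branch $\gamma$ of $\Sigma_n$, let $\Gamma(\gamma,r)$ be the connected component of $\Sigma_n\cap\{0<|p|<r\}$ which contains the germ $\gamma\setminus\{0\}$. It may contain other branches as well.

\begin{lemma}\label{lem:thin}
There are $\eps>0$ and $C_1$ such that the following hold for all $n$ and all small $r$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every path-connected $K\subset\Sigma_n\cap\{0<|p|<r\}$ has $\diam\pi(K)\le r^\eps$.
\item Every small $p\in\Sigma_n$ lies in $\Gamma(\gamma,C_1|p|)$ for some branch $\gamma$ of $\Sigma_n$.
\item Let $\gamma$ have tangent $a$, and take a chart with $|w(a)|\le1/2$. Over $0<|x|<r/2$, the set $\Gamma(\gamma,r)$ is the zero set of a monic polynomial in $w$ whose coefficients are holomorphic for $|x|<r/2$. This polynomial vanishes at $(0,w(a))$.
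\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $n\le L$ there are finitely many branches, so the assertion holds for some $\eps\le d^{-L}$. Let $n>L$. On $K$ we have $\dist(\pi\circ F^L,h^L\circ\pi)\le Cr$, and the induction hypothesis applies to $F^L(K)\subset\{|p|<Cr^{d^L}\}$. Hence $\diam h^L(\pi(K))\le Cr^{\eps d^L}$. By Lemma~\ref{lem:holder}(1), $\diam\pi(K)\le Cr^{\eps d^L/M_L}\le r^\eps$.

(2) Join $F^n(p)$ to $0$ by a path in $\Sigma$ along which the norm decreases. Lift it, starting at $p$, by the finite branched covering $F^n\colon\Sigma_n\to\Sigma$. Along the lift $G\le G(p)+C$, and its tail lies in a single branch.

(3) By (1), $|w|\le1$ on $\Gamma(\gamma,r)$. So the projection to $x$ is proper over $0<|x|<r/2$. The symmetric functions of the values of $w$ are bounded, and they extend to $x=0$.
\end{proof}

\begin{lemma}[density]\label{lem:dense}
Suppose that $J(h)=\PP$. If $p,q$ are small and $G(p)=G(q)$, then $p$ lies in the closure of $\bigcup_nF^{-n}(F^n(q))$. Consequently:
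\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\bigcup_n\Sigma_n$ is dense near $0$;
\item a continuous function $\Theta$ on a punctured neighbourhood of $0$ with $\Theta\circ F=d\,\Theta$ is, near $0$, a function of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\delta<1$ and $u=F^n(p)$. Since $|u|\le Ce^{d^nG(p)}$, we can fix $n$ so large that $C_0(4|u|^\eps)^{1/M_n}<\delta$. By \eqref{eq:green} there is $u_0$ within $|u|^\eps$ of $u$ with $G_H(u_0)=G(u)=d^nG(q)$.

High iterates of $h$ map any neighbourhood of $\pi(u_0)$ onto $\PP$. So there are points $u_m\to u_0$ and numbers $\lambda_m\in\C^*$ with $F^{n+m}(q)=\lambda_mH^m(u_m)$. Then
\[
d^{-m}\log|\lambda_m|=d^nG(q)-G_H(u_m)+O(d^{-m})\longrightarrow0 .
\]
Multiplying $u_m$ by the principal $d^m$-th root of $\lambda_m$, we may assume that $H^m(u_m)=F^{n+m}(q)$ and still $u_m\to u_0$. For large $m$, Lemma~\ref{lem:shadow} gives $v$ with $F^m(v)=F^{n+m}(q)$ and $\dist(u,v)\le4|u|^\eps$. By Lemma~\ref{lem:holder}(2), $v=F^n(p')$ for some $p'\in B(p,\delta)$.

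Assertion (1) follows because $\Sigma$ meets every small level of $G$. Assertion (2) follows because $\Theta$ is constant on $F^{-n}(F^n(q))$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

We begin with two regularity lemmas. The first concerns rational maps. The last part of its proof is the standard argument by which a holomorphic invariant line field leads to a Lattès map; compare \cite[Chapter~3]{Mc}.

\begin{lemma}\label{lem:flow}
Let $\phi$ be a topological conjugacy between rational maps $h$ and $\hat h$, with $J(h)=\PP$. Suppose that on some open set $\phi$ conjugates the local flows, in real time, of two non-vanishing holomorphic vector fields. Then $\phi\circ P=\hat P\circ\Lambda$ for some surjective holomorphic maps $P,\hat P\colon\C\to\PP$ and some $\R$-linear isomorphism $\Lambda$ of $\C$.
\end{lemma}

\begin{proof}
Call a non-vanishing local holomorphic field $X$ \emph{respected} if $\phi$ conjugates its flow to that of another such field $\hat X$. Let $q$ be a repelling periodic point in the domain of a respected field $X$. Let $P,\hat P$ be Poincaré functions at $q,\phi(q)$, with multipliers $\lambda,\mu$. The germ $\Lambda=\hat P^{-1}\circ\phi\circ P$ satisfies $\Lambda(\lambda z)=\mu\Lambda(z)$. It therefore extends to a homeomorphism of $\C$ with $\phi\circ P=\hat P\circ\Lambda$.

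Read $X$ and $\hat X$ in the coordinates given by $P$ and $\hat P$. Fix $z\in\C$ and $t\in\R$, follow the flow from $\lambda^{-n}z$ for time $t|\lambda|^{-n}$, and rescale. This gives
\[
\Lambda\Big(z+t\,\frac{\lambda^n}{|\lambda|^n}X(0)(1+o(1))\Big)=\Lambda(z)+t\,\frac{\mu^n}{|\lambda|^n}\hat X(0)(1+o(1)).
\]
Along a subsequence $\lambda^n/|\lambda|^n\to1$. Hence there is a constant $b$ with $\Lambda(z+tX(0))=\Lambda(z)+tb$ for all $z$ and $t$.

Suppose that two respected fields are $\R$-independent at some point. They are then independent at a nearby repelling point $q$, and the corresponding $\Lambda$ is $\R$-linear.

Otherwise, fix one $q$ as above. The image of the constant field $X(0)$ under any univalent restriction of $P$ is respected. So every local biholomorphism $g$ of $\C$ with $P\circ g=P$ has real derivative, and is affine. As $P$ is not constant, $g(z)=\pm z+\omega$. The discrete group $\mathcal G$ of these maps is transitive on the non-critical points of each fibre of $P$. Hence $\C/\mathcal G\cong\PP$, and $\mathcal G$ contains a lattice of translations. The conjugate by $\Lambda$ of a non-trivial one preserves $\hat P$ and has no fixed point, so it is again a translation. Thus $\Lambda=\Lambda_0+O(1)$ with $\Lambda_0$ $\R$-linear, and $\Lambda(z)=\lim\mu^{-n}\Lambda_0(\lambda^nz)$ is $\R$-linear.
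\end{proof}

\begin{lemma}\label{lem:reg}
Let $F,\hat F$ be non-degenerate germs with the same leading part, and suppose that $h$ has no periodic critical point. If a topological conjugacy $\Phi$ from $F$ to $\hat F$ satisfies $\dist(\Phi(p),p)=O(|p|^\eps)$ for some $\eps>0$, then $\Phi$ is holomorphic.
\end{lemma}

\begin{proof}
Let $\Omega$ be a ball whose closure consists of small non-zero points. It is enough to prove that $\Phi$ is holomorphic on $\Omega$. Fix a small $\eta>0$ and put $r_j=\eta d^{-2j}$.

We claim that there is $c_\eta>0$ such that, for all $j$ and all $p\in\overline\Omega$,
\begin{equation}\label{eq:away}
\dist(p,\Sigma_j)\ge r_j\quad\Longrightarrow\quad\dist\big(\hat F^j(\Phi(p)),\hat\Sigma\big)\ge c_\eta\exp(-d^{j/2}).
\end{equation}
By Lemma~\ref{lem:holder}(2), $\dist(F^j(p),\Sigma)\ge(r_j/C_0)^{M_j}$, which exceeds $2\exp(-d^{j/2})$ for large $j$. Since $\Phi(\Sigma)=\hat\Sigma$, applying $\Phi$ lowers this distance by at most $C|F^j(p)|^\eps\le C\exp(-cd^j)$. This proves \eqref{eq:away} for large $j$. For the remaining $j$ it follows by compactness.

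Let $\Omega_n$ be the set of $p\in\Omega$ with $\dist(p,\Sigma_j)>r_j$ for all $j<n$. There are numbers $\delta_n\le C\exp(-cd^n)$ such that $\hat F^n(\Phi(p))=\Phi(F^n(p))$ lies in $B_p=B(F^n(p),\delta_n)$ for every $p\in\Omega$. Let $B'_p$ be the component of $\hat F^{-n}(B_p)$ containing $\Phi(p)$. By Lemma~\ref{lem:holder}(1),
\[
\diam\hat F^j(B'_p)\le C\exp(-cd^{3n/4})\qquad(0\le j<n).
\]
If $n$ is large and $p\in\Omega_n$, then by \eqref{eq:away} these sets avoid $\hat\Sigma$. So $\hat F^n\colon B'_p\to B_p$ is biholomorphic. Let $\Phi_n(p)\in B'_p$ be the preimage of $F^n(p)$. The inverse branches attached to nearby points agree, so $\Phi_n$ is holomorphic on $\Omega_n$. Moreover $\sup_{\Omega_n}|\Phi_n-\Phi|\to0$.

The function $(\det DF)\circ F^j$ is uniformly bounded on a fixed ball about $0$. Its lowest order part $(\det DH)\circ H^j$ has degree $(2d-2)d^j$ and has maximum at least $\exp(-Cd^j)$ on the unit sphere. By the inequalities of Cauchy and Jensen, $\Sigma_j$ has area at most $Cd^j$ in a fixed smaller ball. A curve has area at least $cr^2$ in any ball of radius $r$ centred on it (Lelong; see \cite{Ch}). So the $r$-neighbourhood of $\Sigma_j$ in $\Omega$ has volume at most $Cd^jr^2$.

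Let $\chi_n$ be the product, over $j<n$, of Lipschitz cut-off functions which vanish within $2r_j$ of $\Sigma_j$, equal $1$ beyond $3r_j$, and have gradient $O(1/r_j)$. Then
\[
\int_\Omega\big(|1-\chi_n|+|\nabla\chi_n|\big)\le C\sum_jd^jr_j\le C\eta ,
\]
with $C$ independent of $\eta$ and $n$. Let $\psi\in C_c^\infty(\Omega)$, and let $\bar\partial$ be either Cauchy--Riemann derivative. Since $\chi_n\psi$ has compact support in $\Omega_n$, we have $\int\Phi_n\,\bar\partial(\chi_n\psi)=0$. Letting $n\to\infty$ gives $|\int\Phi\,\bar\partial\psi|\le C_\psi\eta$. As $\eta$ is arbitrary, $\Phi$ is holomorphic.
\end{proof}

We next describe an arbitrary conjugacy near the origin.

\begin{proposition}\label{prop:shape}
Let $F$ be non-degenerate of order $d$ with $J(h)=\PP$, and let $\Phi$ be a topological conjugacy from $F$ to a holomorphic germ $\hat F$.
\begin{enumerate}[label=\textup{(\arabic*)}]
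\item $\hat F$ is non-degenerate of order $d$.
\item There are a topological conjugacy $\phi$ from $h$ to $\hat h$ and a number $\eps>0$ such that, for each small $p$, some $a\in\PP$ satisfies
\begin{equation}\label{eq:dir}
\dist(\pi(p),a)\le|p|^\eps,\qquad\dist\big(\pi(\Phi(p)),\phi(a)\big)\le|p|^\eps .
\end{equation}
\item For small $p,q$ we have $G(p)=G(q)$ if and only if $\hat G(\Phi(p))=\hat G(\Phi(q))$.
\item Suppose that $\phi$ preserves orientation. There are a homeomorphism $\Psi$ of $\C^2$ lifting $\phi$, with $\Psi(\lambda p)=\lambda\Psi(p)$ and $\Psi\circ H=\hat H\circ\Psi$, and a complex function $s$, with $s(d\,t)=d\,s(t)$ and $s\circ G$ continuous, such that
\begin{equation}\label{eq:shape}
\dist\big(\Phi(p),\,e^{s(G(p))}\Psi(p)\big)\longrightarrow0\qquad(p\to0).
\end{equation}
If $\phi$ is a Möbius map, then $\Psi$ can be taken linear, and this distance is $O(|p|^\eps)$.
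\end{enumerate}
\end{proposition}

\begin{proof}
(1) The germ $\hat F$ is finite. Since $A$ is infinite, we can choose branches $\gamma_1,\gamma_2$ of curves $\Sigma_n$ which have distinct tangents and are not contained in $F(\Sigma)$. Let $m_i$ be their multiplicities and $f_i$ reduced equations of $\Phi(\gamma_i)$. The curves $F^{-1}(\gamma_i)$ have multiplicities $d\,m_i$ and no common tangent. By Lemma~\ref{lem:top}, the same is true of the curves $\{f_i\circ\hat F=0\}$. Their equations are reduced, because $\Phi(\gamma_i)\not\subset\hat F(\hat\Sigma)$. So the function $f=|f_1|^{m_2}+|f_2|^{m_1}$ satisfies $f(p)\asymp|p|^{m_1m_2}$ and $f(\hat F(p))\asymp|p|^{d\,m_1m_2}$. Hence $|\hat F(p)|\asymp|p|^d$, which proves (1).

The quotient $(\hat G\circ\Phi)/G$ is continuous, positive and $F$-invariant, and every small point is an iterate of a point of a fixed compact shell. So the quotient is bounded away from $0$ and $\infty$, and
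\begin{equation}\label{eq:holder0}
|p|^{C}\le|\Phi(p)|\le|p|^{c}.
\end{equation}

(2) By Lemma~\ref{lem:top}, sending the tangent of a branch $\gamma$ of $\Sigma_n$ to the tangent of $\Phi(\gamma)$ defines a bijection $\phi\colon A\to\hat A$. It maps $h^{-n}(\Crit h)$ onto $\hat h^{-n}(\Crit\hat h)$, and $\phi\circ h=\hat h\circ\phi$ on $h^{-1}(A)$. Thus $\hat h$ has no periodic critical point, and Lemma~\ref{lem:thin} applies to $\hat F$ too. With \eqref{eq:holder0} it gives $\eps_1>0$ such that, for every such branch $\gamma$ with tangent $a$,
\begin{equation}\label{eq:horn}
\dist(\pi(p),a)\le r^{\eps_1},\qquad\dist\big(\pi(\Phi(p)),\phi(a)\big)\le r^{\eps_1}\qquad(p\in\Gamma(\gamma,r)).
\end{equation}

We show that $\phi$ is uniformly continuous. Fix a small $r$. Let $a,b\in A$ be close, with corresponding branches $\gamma_a,\gamma_b$, and work in a chart centred at $a$. Let $w_i(x)$ and $w'_j(x)$ be the roots of the polynomials which define $\Gamma(\gamma_a,r)$ and $\Gamma(\gamma_b,r)$ in Lemma~\ref{lem:thin}(3).

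If the polynomials have a common root for some $|x|<r/2$, then the two sets have a common point or contain branches with a common tangent. In either case \eqref{eq:horn} gives $\dist(\phi(a),\phi(b))\le2r^{\eps_1}$. Otherwise $\max_{i,j}|w_i(x)-w'_j(x)|^{-1}$ is subharmonic. By the maximum principle, the two sets contain points with the same $x$, $|x|=r/4$, whose $w$-coordinates differ by at most $|w(a)-w(b)|$. Now $\pi\circ\Phi$ is uniformly continuous on $\{r/4\le|p|\le r\}$. So in all cases
\[
\dist(\phi(a),\phi(b))\le2r^{\eps_1}+o(1)\qquad\text{uniformly as }\dist(a,b)\to0 .
\]
Since $r$ is arbitrary, $\phi$ is uniformly continuous. The same argument applies to $\phi^{-1}$.

By Lemma~\ref{lem:dense}(1), $\bigcup\Sigma_n$ is dense near $0$, and hence so is $\bigcup\hat\Sigma_n$. By Lemma~\ref{lem:thin}(1) and (2), $\hat A$ is dense in $\PP$. So $\phi$ extends to a homeomorphism of $\PP$ conjugating $h$ to $\hat h$. For any $\eps<\eps_1$, the estimates \eqref{eq:dir} follow from \eqref{eq:horn} and Lemma~\ref{lem:thin}(2) when $p\in\bigcup\Sigma_n$, and in general by density. We take $\eps$ so small that also $|\Phi(p)|\le|p|^\eps$.

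(3) By (2), $J(\hat h)=\PP$. Apply Lemma~\ref{lem:dense}(2) to $\hat G\circ\Phi$ and to $G\circ\Phi^{-1}$.

(4) As $\phi$ has degree one, it lifts to a homeomorphism $\Psi_0$ with $\Psi_0(\lambda p)=\lambda\Psi_0(p)$. Then $\hat H\circ\Psi_0=e^{u\circ\pi}\,\Psi_0\circ H$ for a continuous $u\colon\PP\to\C$. The function $v=-\sum_{n\ge0}d^{-n-1}u\circ h^n$ satisfies $v\circ h=d\,v+u$, so $\Psi=e^{v\circ\pi}\Psi_0$ conjugates $H$ to $\hat H$. It is uniformly continuous for $\dist$. If $\phi$ is Möbius we take $\Psi_0$ linear, and then $u$ and $v$ are constant.

By \eqref{eq:dir}, $\omega(p)=\dist(\pi\Phi(p),\pi\Psi(p))\to0$. So the orthogonal projection of $\Phi(p)$ to the line $\C\Psi(p)$ is non-zero. As punctured balls are simply connected, it equals $e^{\theta(p)}\Psi(p)$ with $\theta$ continuous. Its distance to $\Phi(p)$ is at most $C\omega(p)$. The relations $\Phi\circ F=\hat F\circ\Phi$ and $\Psi\circ H=\hat H\circ\Psi$ now give
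\[
\dist\big(e^{\theta(F(p))}\Psi F(p),\,e^{d\theta(p)}\Psi F(p)\big)\le C\big(\omega(F(p))+\omega(p)+|\Phi(p)|\big)+\dist\big(\Psi H(p),\Psi F(p)\big).
\]
The right side tends to $0$, and it is $O(|p|^\eps)$ if $\phi$ is Möbius. By connectedness, $\theta\circ F-d\,\theta$ tends to $2\pi ik$ for some integer $k$. Multiplying $\Psi$ by $e^{-2\pi ik/(d-1)}$ and adding $2\pi ik/(d-1)$ to $\theta$, we may assume that $k=0$. Then
\[
\Theta=\theta+\sum_{n\ge0}d^{-n-1}(\theta\circ F-d\,\theta)\circ F^n
\]
is continuous and satisfies $\Theta\circ F=d\,\Theta$. The difference $\Theta-\theta$ tends to $0$, and it is $O(|p|^\eps)$ if $\phi$ is Möbius. By Lemma~\ref{lem:dense}(2), $\Theta=s\circ G$ with $s(d\,t)=d\,s(t)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We use the notation of Proposition~\ref{prop:shape}. After composing $\Phi$ with complex conjugation if necessary, and conjugating $\hat F$ accordingly, we may assume that $\phi$ preserves orientation. We prove that $\Phi$ is holomorphic.

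Fix $\eps<1$ for which Lemma~\ref{lem:thin} and Proposition~\ref{prop:shape} hold. Lemma~\ref{lem:cusp} provides a postcritical branch $V$ with $\kappa=\kappa(V)<\eps$. Let $v$ be its tangent and $m$ its multiplicity. Then $\hat V=\Phi(V)$ is a branch with tangent $\phi(v)$ and $\kappa(\hat V)=\kappa$. In a chart centred at $v$, parametrize $V\setminus\{0\}$ on a left half-plane by a holomorphic map $p_0(\zeta)$ with
\[
x=e^{m\zeta},\qquad w=a_\kappa e^{m\kappa\zeta}(1+o(1))\qquad(\re\zeta\to-\infty).
\]
Put $p_n=F^n\circ p_0$, and let $D_n(\zeta)$ be the norm of the derivative of $\pi\circ p_n$. For fixed $n$, $D_n(\zeta)\to0$ as $\re\zeta\to-\infty$.

\emph{Step 1: every left half-plane contains a point where some $D_n$ is at least $1$.} Let $c_1\ne c_2$ be critical points of $h$. Fix $\eta>0$ with $4\eta<\dist(c_1,c_2)$ and $m\eta<\log2$. Take $\zeta_0$ with $\re\zeta_0\ll0$, and put $r=|e^{m\zeta_0}|$. On the circle $|\zeta-\zeta_0|=\eta$ we have $|w(\zeta)-w(\zeta_0)|\ge cr^\kappa$.

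For large $n$ and $i=1,2$, choose $a_i\in h^{-n}(c_i)$ within $r^\eps$ of $\pi(p_0(\zeta_0))$, and a branch $\gamma_i$ of $\Sigma_n$ with tangent $a_i$. Let $R_i(x,w)$ be the polynomial defining $\Gamma(\gamma_i,4r)$ over $|x|<2r$. All its roots lie within $Cr^\eps$ of $w(\zeta_0)$, and $r^\eps=o(r^\kappa)$. So $|R_i(x(\zeta),w(\zeta))|$ is smaller at $\zeta_0$ than anywhere on the circle, and it vanishes at some $\zeta_i$ inside. The set $F^n(\Gamma(\gamma_i,4r))$ is a connected subset of $\Sigma\setminus\{0\}$ which contains a punctured branch with tangent $c_i$ and shrinks to $0$. Hence $\pi(p_n(\zeta_i))\to c_i$ as $n\to\infty$. Since $|\zeta_1-\zeta_2|<2\eta$, for large $n$ we have $D_n\ge1$ somewhere on the segment $[\zeta_1,\zeta_2]$.

\emph{Step 2: rescaling.} Let $\ell_n=\partial_\zeta\log|p_n|^2$. Then $p_n'=\ell_np_n+p_n^\perp$, where $p_n^\perp$ is orthogonal to $p_n$ and has norm $D_n|p_n|$. Since $DF(p)p=d\,F(p)+O(|p|^{d+1})$, we get
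\begin{equation}\label{eq:rec}
|\ell_{n+1}-d\,\ell_n|+D_{n+1}\le C\big(D_n+|p_n||\ell_n|\big).
\end{equation}
In particular $|\ell_n|\le C^{n+1}$. So, as $\re\zeta\to-\infty$, we have $\sum_n|p_n||\ell_n|\to0$, while $\ell_0\to m$.

Let $k$ be a large integer, and let $\Pi_j$ be the half-plane $\re\zeta<-k+\sum_{i\ge j}d^{-i/2}$. By Step~1 there are $n_*$ and $\zeta_*$ with $\re\zeta_*<-k-1$ and $D_{n_*}(\zeta_*)\ge1$. If for some $j<n_*$ we have $D_j\ge d^{j/2}$ at a point of $\Pi_j$, let $n$ be the least such $j$ and $\zeta'$ such a point. If not, let $(n,\zeta')=(n_*,\zeta_*)$. In both cases $D_n(\zeta')\ge1$, so $n\to\infty$ as $k\to\infty$. The disc $\mathcal D$ with centre $\zeta'$ and radius $1/D_n(\zeta')$ lies in $\Pi_j$ for all $j<n$. Thus $D_j<d^{j/2}$ on $\mathcal D$ for $j<n$. By \eqref{eq:rec} and dominated convergence,
\[
D_n\le Cd^{n/2},\qquad d^{-n}\ell_n\to m\qquad\text{uniformly on $\mathcal D$ as }k\to\infty .
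\]

As in the lemmas of Zalcman and Brody \cite{Zl,Br}, let $\zeta''$ maximize the product of $D_n$ with the Euclidean distance to $\partial\mathcal D$. The maximum is at least $1$. So, with $K=D_n(\zeta'')$, the disc of radius $1/(2K)$ about $\zeta''$ lies in $\mathcal D$, and $D_n\le2K$ on it. For $|u|<1$ put
\[
X_k(u)=p_n\Big(\zeta''+\frac u{2K}\Big),\qquad N_k=\frac{md^n}{2K}\longrightarrow\infty .
\]
Then $X_k\to0$ and $N_k^{-1}\partial_u\log|X_k|^2\to1$ uniformly. The derivative of $\pi\circ X_k$ has norm at most $1$, and norm $1/2$ at $u=0$. After passing to a subsequence, $\pi\circ X_k$ converges to a holomorphic map $f$ which is univalent near a closed disc $\Delta$ about $0$.

\emph{Step 3: $\phi$ respects a flow.} By \eqref{eq:dir}, $\pi\circ\Phi\circ X_k\to g:=\phi\circ f$ uniformly on $\Delta$. Shrink $\Delta$, and use charts centred at $f(0)$ and $g(0)$ to write
\[
X_k=e^{N_kU_k}\,(1,f_k),\qquad\Phi\circ X_k=e^{N_kW_k}\,(1,g_k).
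\]
Here $f_k\to f$ and $g_k\to g$, the function $U_k$ is holomorphic with $U_k'\to1$, and $W_k$ is continuous. Also
\begin{equation}\label{eq:levels}
G\circ X_k=N_k\re U_k+O(1),\qquad\hat G\circ\Phi\circ X_k=N_k\re W_k+O(1).
\end{equation}
Say that $u_1,u_2\in\Delta$ are \emph{$k$-level} if $G\circ X_k$ takes the same value at both. By Proposition~\ref{prop:shape}(3), it is equivalent to require this of $\hat G\circ\Phi\circ X_k$.

By \eqref{eq:shape}, the exponential of the continuous function $N_k(W_k-U_k)-s\circ G\circ X_k$ converges uniformly to the first coordinate of $\Psi(1,f)$, which has no zeros. So this function has bounded oscillation on $\Delta$. The term in $s$ takes the same value at $k$-level points. Hence, uniformly,
\begin{equation}\label{eq:key}
W_k(u_1)-W_k(u_2)=u_1-u_2+o(1)\qquad\text{for $k$-level }u_1,u_2 .
\end{equation}

The map $\Phi\circ p_n=\hat F^n\circ\Phi\circ p_0$ is holomorphic for the complex structure pulled back from $\hat V\setminus\{0\}$ by the local homeomorphism $\Phi\circ p_0$. So $g_k$ and $W_k$ are holomorphic for a common complex structure on $\Delta$. Let $\Delta'$ be the open disc of half the radius of $\Delta$. Since $g$ is injective, for large $k$ the curve $g_k(\partial\Delta)$ winds once around each point of $g(\Delta')$. Thus $g_k$ is invertible over $g(\Delta')$, and there $W_k=\hat U_k\circ g_k$ with $\hat U_k$ holomorphic on $g(\Delta')$.

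The derivatives $\hat U_k'$ are locally bounded. Otherwise, by Bloch's theorem, for infinitely many $k$ the function $\hat U_k$ has an inverse branch on a square of side $10$ with horizontal and vertical sides. By \eqref{eq:levels} and the intermediate value theorem, some point of the top side and some point of the bottom side correspond to $k$-level points. This contradicts \eqref{eq:key}.

After subtracting constants and passing to a subsequence, $\hat U_k\to\hat U$ locally uniformly. Let $u_1,u_2\in\Delta'$ have the same real part. By \eqref{eq:levels}, $u_2$ is a limit of points which are $k$-level with $u_1$. So \eqref{eq:key} gives
\[
\hat U\big(\phi(f(u_1))\big)-\hat U\big(\phi(f(u_2))\big)=u_1-u_2 .
\]
In particular $\hat U$ is not constant. Near a point where $\hat U'\ne0$, the map $\phi$ conjugates the flow of $f_*(i\,\partial_u)$ to that of $(i/\hat U')\,\partial_w$.

\emph{Step 4: $\phi$ is a Möbius map.} By Lemma~\ref{lem:flow}, $\phi\circ P=\hat P\circ\Lambda$ with $\Lambda(z)=\alpha z+\beta\bar z$ and $|\alpha|>|\beta|$. Choose $z_0\in P^{-1}(v)$, and let $e$ be the common local degree of $P$ at $z_0$ and of $\hat P$ at $\Lambda(z_0)$. Use charts $(x,w)$ and $(\hat x,\hat w)$ centred at $v$ and $\phi(v)$. The formula for $\phi$ shows that it is Lipschitz near $v$. It also gives two angles $\vartheta_\pm$ and a constant $c_0>0$ such that
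\begin{equation}\label{eq:ellipse}
\frac{|\phi(w)|}{|w|}\longrightarrow c_0\,(|\alpha|\pm|\beta|)^e\qquad\text{as }w\to0,\ \arg w\to\vartheta_\pm .
\end{equation}

Choose two horizontal half-lines in the $\zeta$-plane along which $\arg w(p_0(\zeta))$ tends to $\vartheta_+$ and $\vartheta_-$. For $t\ll0$ their images contain points $q_\pm\in V$ with $G(q_\pm)=t$. On $V$ we have $G=\log|x|+G_H(1,0)+o(1)$ by \eqref{eq:green}. So \eqref{eq:cusp} gives $|w(q_+)|/|w(q_-)|\to1$ as $t\to-\infty$. The points $\Phi(q_\pm)\in\hat V$ lie on one level of $\hat G$, so likewise $|\hat w(\Phi(q_+))|/|\hat w(\Phi(q_-))|\to1$. By \eqref{eq:dir} and $\kappa<\eps$,
\[
\hat w(\Phi(q_\pm))=\phi(w(q_\pm))+O(|q_\pm|^\eps)=\phi(w(q_\pm))(1+o(1)).
\]
The two limits in \eqref{eq:ellipse} are therefore equal. Hence $\beta=0$, and $\phi$ is holomorphic.

\emph{Step 5: $s$ vanishes.} By Proposition~\ref{prop:shape}(4) we may now take $\Psi$ linear. Conjugating $\hat F$ by $\Psi$, we may assume that $\hat H=H$ and
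\[
\dist\big(\Phi(p),e^{s(G(p))}p\big)=O(|p|^\eps).
\]
Let $(x,w)$ and $(\hat x,\hat w)$ be the coordinates of $p\in V$ and of $\Phi(p)\in\hat V$ in the same chart, centred at $v$. Then
\[
\hat x=e^{s(G(p))}x\,(1+o(1)),\qquad\hat w=w+O(|x|^\eps)=w\,(1+o(1)).
\]
By \eqref{eq:cusp}, both $w^m/x^{m\kappa}$ and $\hat w^m/\hat x^{m\kappa}$ have finite non-zero limits as $p\to0$ in $V$. So the same is true of $e^{m\kappa s(G(p))}$. Since $s\circ G$ is continuous and the punctured branch is connected, $s(t)$ is bounded as $t\to-\infty$. We finish with a scaling argument of the kind used in \cite[Lemma~3.1]{Fe}: the relation $s(t)=d^{-n}s(d^nt)$, with $n\to\infty$, gives $s=0$. By Lemma~\ref{lem:reg}, $\Phi$ is holomorphic.
\end{proof}

\section{Classification and examples}\label{sec:class}

\begin{proof}[Proof of Theorem B]
Let $F$ and $\hat F$ be topologically conjugate. By Proposition~\ref{prop:shape}, so are $h$ and $\hat h$, and $J(\hat h)=\PP$. If both germs have Böttcher coordinates, then (ii) holds. If one of them has none, the Main Theorem applied to it gives (i).

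Conversely, (i) clearly suffices. Assume (ii). Replacing $F$ by $\overline F$ if necessary, we may suppose that the conjugacy from $h$ to $\hat h$ preserves orientation. The construction of $\Psi$ in the proof of Proposition~\ref{prop:shape}(4) uses only this conjugacy, and it yields a topological conjugacy from $H$ to $\hat H$.
\end{proof}

\begin{proof}[Proof of Corollary C]
For $m>N$, the polynomial maps of degree at most $m$ with the same $N$-jet as $F$ form an affine space $\mathcal P_m$ of dimension $2\sum_{i=N+1}^m(i+1)$. They all have leading part $H$. So, by Theorem~B, a topological class meets $\mathcal P_m$ inside the union of at most two holomorphic classes.

When a germ of order $d$ is conjugated by a biholomorphic germ $\psi$, the $m$-jet of the result depends on $\psi$ only through its $(m-d+1)$-jet, and it does so rationally. Hence a holomorphic class meets $\mathcal P_m$ inside an algebraic set of dimension at most $2\sum_{i=1}^{m-d+1}(i+1)$. Since $d\ge2$, the codimension is at least $2(m+1)-N(N+3)$. Once this number is positive, countably many classes cannot cover $\mathcal P_m$.
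\end{proof}

\begin{remark}
For $F=(y^2+x^3,\,y^2-2x^2)$ we have $h(w)=1-2/w^2$. Its critical orbits are given by $0\mapsto\infty\mapsto1\mapsto-1$, and $-1$ is a repelling fixed point. So $J(h)=\PP$. The critical branch $\{y=0\}$ is mapped to the cusp $(x^3,-2x^2)$, whereas the critical values of a homogeneous map form lines. So $F$ has no Böttcher coordinate, and the Main Theorem applies.
\end{remark}

\begin{remark}[both hypotheses are needed]\label{rem:sharp}
A homogeneous map $H$ commutes with the homeomorphism $p\mapsto e^{iG_H(p)}p$, which is not differentiable at $0$. So germs with a Böttcher coordinate are never rigid.

The germ $F=(x^2+y^3,y^2)$ of \cite{HP} has no Böttcher coordinate, and $h(w)=w^2$ has Fatou components. For the action $\lambda\cdot(x,y)=(\lambda^3x,\lambda^2y)$ we have $F(\lambda\cdot p)=\lambda^2\cdot F(p)$. Put $\|(x,y)\|=\max(|x|^{1/3},|y|^{1/2})$ and $g=\lim2^{-n}\log\|F^n\|$. Then $g\circ F=2g$ and $g(\lambda\cdot p)=g(p)+\log|\lambda|$. So $p\mapsto e^{ig(p)}\cdot p$ is a homeomorphism commuting with $F$, and it is not differentiable at $0$ either.
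\end{remark}

\end{document}
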